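# Three-body collapse in the van der Waals effective field theory

Claude

*Autonomous unpublished manuscript*

## Abstract

We examine whether three bosons with a renormalized van der Waals interaction have finite binding energies when the short-distance regulator $R$ is removed. Numerical work with pair angular momenta $l\le4$ concluded that they do, and that no three-body force is needed at leading order. We prove that this conclusion does not extend to the full theory. If the deep dimers are removed by the usual pseudopotential, every $J=0$ level diverges at least as fast as $-1/R^2$ once the waves up to $l=70$ are included. This holds for a general class of regulators and for any values of the two-body counterterms, and it has an analog for every tail $-1/r^n$ with $n>2$. With the coordinate-space regulator of the earlier work alone, the collapse already occurs for $S$ waves. We also treat exact projection of the deep dimers, and show that a repulsive three-body barrier of vanishing range can move a trimer to any energy.

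## I. Introduction

Atoms with a large scattering length are described by a short-range effective field theory (EFT). With two-body contact terms alone, its three-body ground-state energy diverges with the cutoff [1]. A three-body force therefore enters at leading order and sets the scale of the Efimov spectrum [2,3]. For real atoms this scale is largely fixed by the van der Waals tail [4], which suggests that an EFT containing the tail might need no three-body input.

Odell, Deltuva and Platter tested this idea for $^4$He [5]. They renormalized $-C_6/r^6$ with two-body counterterms and computed the trimers with pair waves up to $L=0$, 2 and 4. They concluded that the energies converge for $R\to0$ and $L\to\infty$, so that no three-body force is required. Similar conclusions were reached numerically for a $1/r^3$ potential [6] and for one-pion exchange [7,8].

Here we decide analytically whether this double limit exists when, as in these calculations, the deeply bound dimers are removed. It does not, and the reason can be seen classically. In units $\hbar=m=1$ the Hamiltonian has the Hall–Post form [9]

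$$H=\sum_{i=1}^3\Big(\tfrac23p_i^2+V_i\Big),\tag{1}$$

where $p_i$ is the relative momentum of pair $i$. Removing the deep dimers enforces $p_i^2+V_i\gtrsim0$, which still allows $H\approx\frac13\sum_iV_i$. An expanding equilateral triangle reaches this value, and its energy tends to $-\infty$ as its initial size goes to zero. We turn this observation into variational bounds. The main task is to control the counterterms and the projection on the deep dimers, both of which can be arbitrarily strong.

Section II reviews earlier work and defines the Hamiltonian. Section III derives the two-body estimate on which the proofs rest. Section IV contains the three-body results, and Sec. V summarizes them and states what remains open.

## II. The van der Waals interaction

### A. Previous work

An attractive $1/r^n$ potential with $n>2$ needs one short-distance parameter per partial wave [10,11]. Once this parameter is fixed, deep dimers accumulate as $R\to0$ and turn the trimers into resonances. The standard remedy is an orthogonalizing pseudopotential [12], which shifts the deep dimers upward by an energy $\lambda$. Reference [5] follows the method of Ref. [6], where $\lambda$ is infinite or large and finite. Reference [8] uses large finite values.

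Three-body systems are known to be sensitive to such terms. Overbinding has been found numerically for separable potentials with a bound state in the continuum [13], where it can be undone by raising that state's energy [14]. Almost forbidden states make the $3\alpha$ system sensitive to $\lambda$ [15,16], and projection has been compared with supersymmetric removal in Ref. [17]. These studies concern regular potentials with a few forbidden states. We know of no earlier proof of either convergence or collapse in the singular limit.

### B. Regulators and deep states

We measure lengths in units of $\beta_n$, with $\beta_6=(mC_6)^{1/4}$, so that the tail is $-1/r^n$. The pair Hamiltonian is

$$h=h_0+\Gamma,\qquad h_0=p^2+V,\qquad V=F(Rp)\,v_R(r)\,F(Rp).\tag{2}$$

Let $q$ be any fixed number. We assume the following.

1. The potential $v_R$ is real and radial, and $|v_R|\le R^{-q}$. If $b\to0$ and $R/b\to0$, then $b^nv_R(br)\to-1/r^n$ with all derivatives, uniformly on compact subsets of $r>0$.
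2. The regulator $F$ is real and radial, with $F(0)=1$ and $|F|\le1$. It is a Schwartz function or is identically one.
3. The counterterm $\Gamma=X\Gamma X$ is Hermitian and rotationally invariant. Here $X$ projects on a rotationally invariant space spanned by finitely many form factors $\chi(\mathbf r/R)$, with fixed Schwartz functions $\chi$ in the retained waves. The couplings in $\Gamma$ are arbitrary.

The third assumption covers any finite set of separable contact terms and any renormalization conditions. Reference [5] uses $n=6$ and

$$v_R(r)=-\frac{\big[1-e^{-(10r/R)^2}\big]^8}{r^6},\qquad F(Rp)=e^{-(Rp/2)^8}.\tag{3}$$

Let $\Pi$ be the spectral projector of $h$ on the dimers $|\nu\rangle$ that are to be removed. We only use that their energies are nonpositive. The rotationally invariant pseudopotential

$$D=\Lambda-h\Pi,\qquad \Lambda=\sum_\nu\lambda_\nu|\nu\rangle\langle\nu|,\qquad 0\le\lambda_\nu\le R^{-q},\tag{4}$$

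moves them to energies $\lambda_\nu$, which may grow like any power of the cutoff.

For three bosons we use the Jacobi vectors $\mathbf x_i=\mathbf r_j-\mathbf r_k$ and $\mathbf y_i=(2\mathbf r_i-\mathbf r_j-\mathbf r_k)/\sqrt3$. We write $\rho^2=x_i^2+y_i^2$ and $s_i=x_i^2/\rho^2$. The projector $P_i$ keeps the waves $l_i\le L$ of pair $i$, and $L=\infty$ is allowed. With the kinetic energy $T=p_x^2+p_y^2$,

$$H=T+\sum_iP_i\,(V_i+\Gamma_i+D_i).\tag{5}$$

By *exact projection* ($\lambda=\infty$) we mean that $D$ is dropped and the quadratic form of $H$ is restricted to states with $\Pi_iP_i\psi=0$ for all $i$. In both cases $E_1\le E_2\le\dots$ denote the min–max levels at total angular momentum $J$. Levels below the continuum threshold are trimer energies.

## III. The two-body system

### A. Scaling

We measure lengths in units of a small scale $b$ and energies in units of $b^{-n}$. Then

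$$h_0=\epsilon^2p^2+F(\sigma\epsilon p)\,w_R(x)\,F(\sigma\epsilon p),\tag{6}$$

with $\epsilon=b^{n/2-1}$, $\sigma=Rb^{-n/2}$ and $w_R(x)=b^nv_R(bx)$. We consider two regimes, each with a limiting potential $w$ and a constant $\kappa$.

- **Tail.** Here $MR^{2/n}\le b\le R^\theta$, where $0<\theta<2/n$ and $M\ge1$ is a large constant. Then $\sigma\le M^{-n/2}$ and $w_R\to w=-1/x^n$. We set $\kappa=1$.
- **Core.** Here $F\equiv1$, $v_R$ is given by Eq. (3), and $b=R/10$. Then $w_R=w=-(1-e^{-x^2})^8/x^6$. We set $\kappa^2=0.64^8$.

We call a point $\mathbf x\ne0$ *allowed* if $\kappa^2x^2+w(x)>0$. In the tail this means $x>1$.

In the core every $\mathbf x\neq0$ is allowed. To see this, put $\xi=x^2$, so that $|w|=\xi G(\xi)$ with

$$G(\xi)=\big[(1-e^{-\xi})/\sqrt\xi\,\big]^8.\tag{7}$$

The bracket is largest where $e^\xi=1+2\xi$. This root exceeds $1.25$, and the value there is $2\sqrt\xi/(1+2\xi)<0.64$. Hence $G<\kappa^2$.

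Our basic states are the outgoing waves

$$\phi[B]=e^{i\kappa x^2/2\epsilon}B(\mathbf x),\tag{8}$$

where $B$ is smooth and supported in a compact set $K$ of allowed points. Write $\|B\|_m$ for its $C^m$ norm. We call a quantity *negligible* if for every $k$ it is bounded by $c_k\epsilon^k\|B\|_{m_k}$. In both regimes $\epsilon$ lies between two positive powers of $R$. Multiplication by a power of $1/R$ therefore keeps a quantity negligible.

### B. Two-body results

Write $F(\mathbf k)=\int \check F(\boldsymbol\zeta)e^{-i\mathbf k\cdot\boldsymbol\zeta}d^3\zeta$. Then $F(\sigma\epsilon p)\phi[B]=\phi[B^F]$, where

$$B^F(\mathbf x)=\int\check F(\boldsymbol\zeta)\,e^{-i\kappa\sigma\mathbf x\cdot\boldsymbol\zeta+i\kappa\sigma^2\epsilon\zeta^2/2}\,B(\mathbf x-\sigma\epsilon\boldsymbol\zeta)\,d^3\zeta .\tag{9}$$

Thus $B^F=F(\kappa\sigma x)B+O(\epsilon)$ with all derivatives, and $B^F$ is negligible outside any fixed neighborhood of $K$. We apply this twice and cut off the negligible parts, using $|v_R|\le R^{-q}$. The result is

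$$h_0\phi[B]=\phi[\eta B]+\epsilon\,\phi[B']+\text{negligible},\qquad \eta=\kappa^2x^2+F(\kappa\sigma x)^2w_R .\tag{10}$$

Here $B'$ is supported in a slightly larger compact set of allowed points, and $\|B'\|_m\le c\|B\|_{m+2}$. Since $|F|\le1$, we have $\eta\ge\eta_0>0$ on $K$ for small $R$.

The overlap of $\phi[B]$ with each form factor is also negligible. In the tail, the form factors have width $R/b$ and $K$ avoids the origin. In the core, they have a fixed width and the phase in Eq. (8) is not stationary on $K$. Hence $X\phi[B]$ is negligible in the Sobolev norm $H^2$.

**Lemma 1.** *Let $Q=(1-\Pi)(1-X)$. Then $(1-Q)\phi[B]$ is negligible in $H^2$, while $\Gamma Q\phi[B]$ and $D(1-X)\phi[B]$ are negligible in $L^2$. The bounds do not depend on the couplings in $\Gamma$.*

*Proof.* Put $\hat\phi=(1-X)\phi$. Since $\Gamma\hat\phi=0$, Eq. (10) gives

$$h\hat\phi[B]=h_0\hat\phi[B]=\hat\phi[\eta B]+\epsilon\,\hat\phi[B']+r[B],\tag{11}$$

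where $r[B]$ is negligible and independent of $\Gamma$.

We use the semigroup solution of a Sylvester equation. Set $B_t=e^{-t\eta}B$, so that $\|B_t\|_m\le c(1+t)^me^{-\eta_0t}\|B\|_m$. The operator $e^{th}\Pi$ is a contraction for $t\ge0$, because $h\Pi\le0$. Integrating the derivative of $e^{th}\Pi\hat\phi[B_t]$ over $t\ge0$ gives

$$\|\Pi\hat\phi[B]\|\le\int_0^\infty\Big(\epsilon\,\big\|\Pi\hat\phi[(B_t)']\big\|+\|r[B_t]\|\Big)\,dt.\tag{12}$$

Suppose that for every compact allowed $K$ there is a bound $\|\Pi\hat\phi[B]\|\le c\,\epsilon^k\|B\|_m$. Equation (12) then gives such a bound with $k+1$. The case $k=0$ is trivial, so $u=\Pi\hat\phi[B]$ is negligible. By Eq. (11), so is $hu=\Pi h\hat\phi[B]$.

Next, $\epsilon^2p^2u=hu-Vu-\Gamma u$, and $\Gamma u$ lies in the range of $X$. Thus $(1-X)p^2u$ is negligible. So is $Xp^2u$, since $p^2$ can be moved onto the form factors. It follows that $u$ is negligible in $H^2$, and that $\Gamma u=hu-h_0u$ is negligible.

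The claims now follow from $(1-Q)\phi=X\phi+u$, $\Gamma Q\phi=-\Gamma u$ and $D\hat\phi=\Lambda u-hu$. ∎

## IV. The three-body system

The energies in the two theorems are in the original units. In each case the bound holds for every fixed $k$ once $R$ is small enough. The constant $c>0$ is independent of $k$, of the couplings in $\Gamma$, and of the $\lambda_\nu$.

**Theorem 1.** *Let $n>2$, and let assumptions 1–3 hold.*

*(a) There is an $L_n$ such that, with the pseudopotential and $L_n\le L\le\infty$, the $J=0$ levels obey $E_k\le-c/R^2$. One can take $L_6=70$ and $L_3=42$.*

*(b) With exact projection and any sufficiently large finite $L$, the same bound holds for some $J>3L+2$.*

**Theorem 2.** *Let $v_R$ be given by Eq. (3), and let $F\equiv1$. The $J=0$ levels obey $E_k\le-c/R^6$*

*(a) with the pseudopotential, for every $0\le L\le\infty$;*

*(b) with exact projection, for $L=0$.*

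### A. Binding energies

We return to scaled units and use the trial states

$$\psi=e^{i\kappa\rho^2/2\epsilon}A .\tag{13}$$

The amplitude $A$ is smooth, compactly supported and Bose symmetric. We call it *admissible* if each $P_iA$ is supported where $\mathbf x_i$ is allowed. Since $\rho^2=x_i^2+y_i^2$, the function $P_i\psi$ then has the form (8) at each $\mathbf y_i$. Derivatives with respect to $\mathbf y_i$ only cost powers of $1/\epsilon$. Define

$$\mathcal E[A]=\kappa^2\|\rho A\|^2+\sum_i\langle P_iA,\,w(x_i)P_iA\rangle .\tag{14}$$

**Lemma 2.** *Suppose that $\mathcal E[A]\le-2c\|A\|^2$ on a $k$-dimensional space of admissible amplitudes with given $J$. With the pseudopotential, $E_k\le-c\,b^{-n}$ in the original units for small $R$. In the tail, $M$ must be large, depending only on $c$, $F$ and the supports.*

*Proof.* Let $H'=T+\sum_iP_iV_i$. By Eq. (9), $\langle\psi,H'\psi\rangle$ equals Eq. (14) with $w$ replaced by $F(\kappa\sigma x_i)^2w$, up to $o(1)$. For large $M$ it is therefore at most $-\frac32c\|A\|^2$.

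We now make $\psi$ exactly orthogonal to the form factors. Let $\delta$ be its orthogonal projection on the sum of the ranges of $X_1,X_2,X_3$. Then $\delta=\sum_id_i$, where $d_i\in\operatorname{ran}X_i$ and

$$d_i+\sum_{j\ne i}X_iX_jd_j=X_i\psi .\tag{15}$$

For $i\neq j$, the pair $(\mathbf x_i,\mathbf x_j)$ is an invertible linear function of $(\mathbf y_i,\mathbf y_j)$. Hence $X_iX_j$ acts from $\mathbf y_j$ to $\mathbf y_i$ with a Schwartz kernel. The self-adjoint operator on the left of Eq. (15) is thus the identity plus a compact operator, and it has closed range.

The right side is orthogonal to the kernel of this operator, which consists of the triples with $\sum_id_i=0$. So Eq. (15) has a solution with $\sum_i\|d_i\|\le c'\sum_i\|X_i\psi\|$. The constant is independent of $R$, because a dilation removes $R$ from the $X_i$. Reinserting this solution in Eq. (15) shows that $\delta$ is negligible in $H^2$.

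The state $\psi'=\psi-\delta$ has the same symmetry and $J$ as $\psi$, and $\Gamma_i\psi'=0$. Moreover,

$$D(1-X)=\Lambda(1-X)-\Pi h_0(1-X)$$

maps $H^2$ to $L^2$ with a norm bounded by a power of $1/R$. Together with Lemma 1, this shows that

$$D_iP_i\psi'=D_i(1-X_i)P_i\psi-D_i(1-X_i)P_i\delta$$

is negligible. Therefore

$$H\psi'=H'\psi+\text{negligible}.\tag{16}$$

The map $A\mapsto\psi'$ is linear, and the min–max principle gives the claim. ∎

We take $A=g(\rho)f(\Omega)$, with $f$ a function on the hypersphere. If the energy is negative at one value of $\rho$, it is uniformly negative in a thin adjacent shell. Every smooth $g$ supported in that shell then works, which provides spaces of any dimension $k$.

**Proof of Theorem 1(a).** Suppose that each $P_if$ is supported in $s_i\ge s_0$. The amplitude is admissible in the tail if $\rho>s_0^{-1/2}$. Its energy is negative just above this radius provided that

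$$\sum_i\langle P_if,W(s_i)P_if\rangle>\|f\|^2,\qquad W(s)=s_0^{1+n/2}s^{-n/2}.\tag{17}$$

For $J=0$ we use the Dalitz variables $z_i=1-2s_i$ and $t_i=2\,\mathbf x_i\cdot\mathbf y_i/\rho^2$. They cover the unit disc with uniform measure, and a change of $i$ rotates the disc by $120^\circ$. The cosine of the angle between $\mathbf x_i$ and $\mathbf y_i$ is $t_i/\sqrt{1-z_i^2}$, so

$$\langle f,\mathbf l_i^2f\rangle=\int(1-z_i^2-t_i^2)\,|\partial_{t_i}f|^2\le\int|\partial_{t_i}f|^2 .\tag{18}$$

For $0<a<1/2$, the region $z_1,z_2,z_3<a$ is an equilateral triangle inside the disc. We take its normalized Dirichlet ground state,

$$f\propto\prod_i\sin\frac{\pi(a-z_i)}{3a},\tag{19}$$

and set $f=0$ outside. Its eigenvalue is $4\pi^2/(9a^2)$. By threefold symmetry the last integral in Eq. (18) is half of this value.

This $f$ is Bose symmetric and has $s_0=(1-a)/2$. Since $P_i$ preserves $s_i$, the support condition holds. It suffices to consider even $L$. Only even waves occur, so $1-P_i\le\mathbf l_i^2/[(L+2)(L+3)]$.

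The function $W$ commutes with $P_i$, is convex, and is at most $s_0$ on the support. Symmetry gives $\langle s_i\rangle=1/2$, so Jensen's inequality yields $\langle W\rangle\ge\frac12(1-a)^{1+n/2}$. The left side of Eq. (17) is therefore at least

$$\frac32(1-a)\left[(1-a)^{n/2}-\frac{2\pi^2}{9a^2(L+2)(L+3)}\right].\tag{20}$$

For any $n$ this exceeds one if we first take $a$ small and then $L$ large. For $n=6$, $a=1/16$ and $L=70$ it equals $1.008\ldots$. For $n=3$, $a=1/10$ and $L=42$ it equals $1.003\ldots$. It increases with $L$.

The strict inequality survives when $f$ is approximated in $H^1$ by symmetric smooth functions supported inside the triangle. Lemma 2 with $b=MR^{2/n}$ completes the proof. ∎

**Proof of Theorem 2(a).** We work in the core and first take $f=1$, for which $P_if=f$ for every $L$. The variable $s_i$ has a density proportional to $\sqrt{s(1-s)}$. At $\rho^2=2$ we have $\xi=2s$, and the energy per unit norm is

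$$2\kappa^2-3\langle G(2s)\rangle_*,\tag{21}$$

where $\langle\cdot\rangle_*$ is the average with weight $s^{3/2}(1-s)^{1/2}$.

The product formula for $\sinh$ gives $\ln(\sinh u/u)\ge u^2/6-u^4/180$. With $u=\xi/2$, Eq. (7) implies

$$\ln G\ge4\ln\xi-4\xi+\frac{\xi^2}{3}-\frac{\xi^4}{360}.\tag{22}$$

The required averages are

$$\langle\ln\xi\rangle_*=\tfrac56-\ln2,\qquad\langle\xi\rangle_*=\tfrac54,\qquad\langle\xi^2\rangle_*=\tfrac74,\qquad\langle\xi^4\rangle_*=\tfrac{33}8.$$

They give $\langle\ln G\rangle_*>-3.868$, whereas $\ln\kappa^2<-3.570$. By Jensen's inequality, $3\langle G\rangle_*>3e^{-0.298}\kappa^2>2.2\,\kappa^2$. Thus Eq. (21) is negative.

To make the amplitude admissible, replace $f$ by $\vartheta(s_1)\vartheta(s_2)\vartheta(s_3)$. Here $0\le\vartheta\le1$ is smooth, vanishes near zero, and equals one outside a short interval. The change is small in $L^2$ and $w$ is bounded, so the energy stays negative. Lemma 2 with $b=R/10$ applies. ∎

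### B. Exact projection

For $\lambda=\infty$ the trial state must be exactly orthogonal to the deep dimers in all three pairs. Suppose we have functions $\phi_i'\in\operatorname{ran}P_i$, related by permutations, with the following properties:

- $\Pi_i\phi_i'=0$;
- $\Gamma_i\phi_i'$ is negligible;
- $\delta_i=P_i\psi-\phi_i'$ is negligible in $H^2$.

By Lemma 1, $\phi_i'=Q_iP_i\psi$ is one such choice. We seek $u_i\in\operatorname{ran}P_i$ with

$$(Nu)_i\equiv\sum_jP_iP_ju_j=\delta_i .\tag{23}$$

Then $\psi'=\psi-\sum_ju_j$ satisfies $P_i\psi'=\phi_i'$ and hence all constraints. The operator $N$ acts only on the hyperangles and commutes with $T$. If it has a bounded inverse on a sector that contains the $\delta_i$, the $u_j$ are negligible in $H^2$. The energy of $\psi'$ is then $\langle\psi,H'\psi\rangle$ up to negligible terms, and the conclusion of Lemma 2 holds. The only obstacle is the kernel of $N$, formed by the spurious Faddeev components.

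**Proof of Theorem 2(b).** Let $L=J=0$ and $s=\sin^2\alpha$. For bosons, $N$ has the known eigenfunctions $\sin(2\nu\alpha)/\sin2\alpha$ with eigenvalues [2,18]

$$1+\frac{4}{\sqrt3\,\nu}\sin\frac{2\pi\nu}{3},\qquad\nu=1,2,\dots\tag{24}$$

Only $\nu=2$ gives zero. The functions that are even under $x\leftrightarrow y$ have odd $\nu$, and on them $N\ge3/5$.

Take the even function $f_1(s)=\vartheta(s)\vartheta(1-s)$ and set $f=\sum_i(N^{-1}f_1)(s_i)$. This $f$ is smooth because $N^{-1}$ commutes with the hyperangular Laplacian. It satisfies $P_if=f_1(s_i)$, and it tends to 1 in $L^2$ as $\vartheta\to1$. The amplitude $gf$ is thus admissible, with negative energy by Eq. (21).

The function $\phi=P_i\psi$ is even under $x\leftrightarrow y$ and has the form (8) in each variable. We choose $\phi_i'=Q_xQ_y\phi$, applying $Q$ to both Jacobi vectors. Then

$$\delta_i=(1-Q_x)\phi+(1-Q_y)\phi-(1-Q_x)(1-Q_y)\phi .$$

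Each term is negligible in $H^2$ by Lemma 1. In the last term we apply the lemma to the variable being differentiated and use that the other factor is bounded. Likewise $\Gamma_x\phi_i'=Q_y\Gamma_xQ_x\phi$ is negligible, and $\Pi_x\phi_i'=0$. Since $\delta_i$ is even under $x\leftrightarrow y$, Eq. (23) can be solved with a bounded inverse. ∎

For general $L$ we use a sector without spurious components.

**Lemma 3.** *For finite $L$ and fixed $J>3L+2$, the operator $N$ has a bounded inverse.*

*Proof.* At fixed $J$, an element of $\operatorname{ran}P_i$ is a finite sum of bounded bipolar harmonics multiplied by functions of $z_i$. The variable $z_i$ has density proportional to $\sqrt{1-z_i^2}$, and the pair $(z_i,z_j)$ has a bounded density. In an orthonormal representation the kernel of $P_iP_j$, for $i\ne j$, is therefore bounded by a constant times $[(1-z_i^2)(1-z_j^2)]^{-1/4}$. This is square integrable, so $N-1$ is compact. It remains to show that $u_1+u_2+u_3=0$ with $u_i\in\operatorname{ran}P_i$ forces $u_i=0$.

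Fix a non-collinear triangle. The dependence of $u_i$ on its orientation is described by body-frame vectors of spin $J$, one for each laboratory projection. We represent such a vector as a homogeneous polynomial $c_i$ of degree $2J$ in two variables.

A rotation about $\mathbf y_i$ moves only $\mathbf x_i$. Hence $c_i$ contains only spin projections between $-L$ and $L$ on that axis. This means that $c_i$ is divisible by $(m_im_i')^{J-L}$, where $m_i$ and $m_i'$ are the linear forms associated with the directions $\pm\mathbf y_i$. The three axes are distinct, so no two of these six forms are proportional.

We now use the Wronskian argument familiar from the Mason–Stothers theorem. If $c_1+c_2+c_3=0$, the Jacobians of $(c_1,c_2)$, $(c_2,c_3)$ and $(c_3,c_1)$ coincide. This common Jacobian has degree $4J-2$. It is divisible by $\prod_i(m_im_i')^{J-L-1}$, whose degree $6(J-L-1)$ is larger when $J>3L+2$. So it vanishes, and the $c_i$ are proportional.

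If they were not all zero, at least two would be nonzero. A nonzero polynomial of degree $2J$ would then have a divisor of degree $4(J-L)>2J$, which is impossible. ∎

**Proof of Theorem 1(b).** By Lemma 3 it suffices to satisfy Eq. (17), with its support condition, for some $J>3L+2$. We use configurations in which only two pairs interact.

On a small cap $s_3<d$, both $s_1$ and $s_2$ lie within $\tau=O(\sqrt d)$ of $3/4$. Put $s_0=3/4-\tau$, and choose $d$ so small that $W_0=W(3/4+\tau)>1/2$.

Pick a non-collinear point $\Omega_0$ in the cap. Choose a classical momentum $\mathbf k\in\mathbb R^6$ for which $\mathbf p_1=\gamma\mathbf x_1$ and $\mathbf p_2=0$. The $\mathbf x_i$ sum to zero, as do the $\mathbf p_i$. Hence

$$\mathbf l_1=\mathbf l_2=0,\qquad\mathbf l_3=\gamma\,\mathbf x_2\times\mathbf x_1,\qquad\mathbf J=\tfrac23\textstyle\sum_i\mathbf l_i=\tfrac23\mathbf l_3 .$$

We fix $\gamma$ so that $|\mathbf l_3|=6$ and $|\mathbf J|=4$.

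Let $f_L$ be $e^{iL\mathbf k\cdot\Omega}$ times a normalized smooth bump of width $L^{-1/2}$ at $\Omega_0$. Each angular momentum component acts on $f_L$ as $L$ times its classical value, with an error of norm $O(\sqrt L)$. By Chebyshev's inequality, $(1-P_1)f_L$, $(1-P_2)f_L$, $P_3f_L$ and the part of $f_L$ with $J\le3L+2$ all tend to zero as $L\to\infty$.

Apply $1-P_3$ and the projector on $J>3L+2$ to $f_L$. Both preserve the cap, and they change $f_L$ by $o(1)$. Let $f$ be the sum of the six permutations of the result. The six original bumps are disjoint, so $\|f\|^2=6+o(1)$.

The projector $P_i$ annihilates the two terms in cap $i$ exactly, and it changes the other four by $o(1)$. Thus $P_if$ is supported in $s_0\le s_i\le3/4+\tau$, and $\|P_if\|^2=4+o(1)$. The left side of Eq. (17) is at least $12W_0+o(1)$, which exceeds $\|f\|^2$ for large $L$.

Both sides of Eq. (17) are diagonal in $J$, and projection on one $J$ preserves the support condition. Some $J>3L+2$ therefore satisfies the inequality. ∎

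### C. Three-body forces and a comparison to the short-range EFT

The two theorems describe different states. Those of Theorem 2 have size $R$ and depend on the shape of the regulator. Those of Theorem 1 probe only the unmodified tail, and they exist at every scale $b=R^\theta$ with $0<\theta<2/n$. Their trial functions are negligible for $\rho<b$. A three-body potential whose range vanishes as a power of $R$, and whose strength is bounded by a power of $1/R$, therefore cannot restore a finite ground-state energy.

The sensitivity to short distances also reaches low energies. We use the original units here.

**Corollary.** *In the setting of Theorem 1(a) or 2(a), let $(E_-,E_+)$ be any fixed interval below the continuum threshold. For all small $R$ there is a $t\ge0$ such that $H+tU$ has a $J=0$ trimer in this interval. Here $U$ is the indicator function of a ball $\rho<\rho_U$, with $\rho_U=O(R^{2/n})$ or $O(R)$, respectively.*

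*Proof.* Choose $\rho_U$ as a large multiple of $b$. By Eqs. (10) and (16), $(1-U)(H-E_+)\psi'$ is negligible for a normalized trial state $\psi'$.

Suppose that no $t$ gives a level in the interval. Let $k$ be the number of levels of $H$ at or below $E_-$. The levels are continuous and nondecreasing in $t$, so the first $k$ levels of $H+tU$ never exceed $E_-$.

Any $u$ in the span of their eigenfunctions obeys $\langle u,Hu\rangle\le E_-\|u\|^2$ and $\|Uu\|^2\le(E_--E_1)\|u\|^2/t$, where $E_1$ is the ground-state energy of $H$. At fixed $R$ we take $t$ so large that $|\langle u,(H-E_+)\psi'\rangle|\le\mu\|u\|$ with negligible $\mu$. For any complex $z$,

$$\langle u+z\psi',(H-E_+)(u+z\psi')\rangle\le-(E_+-E_-)\|u\|^2+2\mu|z|\,\|u\|-\tfrac c2b^{-n}|z|^2 .$$

The right side is negative definite for small $R$. Hence $H$ has $k+1$ levels below $E_+$. One of them lies in the interval, which is a contradiction. ∎

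A purely repulsive change of the three-body regulator, over a vanishing range, can thus place a trimer at any chosen energy. The short-range EFT behaves in the same way, and there this behavior is the reason for the three-body parameter [3].

## V. Summary

We have studied the van der Waals EFT with the deep dimers removed. With a pseudopotential of any power-law strength, the $J=0$ trimer energies diverge as $R\to0$ for every $L\ge70$, including $L=\infty$. This holds for the regulators of Ref. [5], and no finite set of separable two-body counterterms prevents it. The joint limit $R\to0$, $L\to\infty$ of the ground and first excited states therefore does not exist in either order. The same is true for every tail $-1/r^n$ with $n>2$, including the potential of Ref. [6].

Without the momentum regulator of Ref. [5], the collapse occurs for every $L$. Even the $S$-wave spectrum thus has no regulator-independent limit. Exact projection does not remove the collapse in the two cases where we could treat it: $S$ waves with the coordinate-space regulator, and large $L$ and $J$ with any regulator in our class.

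Our results have definite limits:

- They do not decide the case of a momentum regulator with small $L$, so they do not contradict the numbers computed in Ref. [5]. The value 70 is only an upper bound on the threshold for collapse.
- Exact projection at $J=0$ is treated only for $S$ waves with the coordinate-space regulator.
- We have not determined how strongly the collapsing states couple to the shallow trimers. A weak coupling could leave wide ranges of $R$ with nearly constant low-energy results.
- The proofs do not cover tensor forces, or the formulation in which the deep dimers are kept and the trimers are resonances.

The resonance formulation is now the natural place to look for a van der Waals EFT without three-body input.

## References

[1] L. H. Thomas, Phys. Rev. **47**, 903 (1935).

[2] V. Efimov, Phys. Lett. B **33**, 563 (1970).

[3] P. F. Bedaque, H.-W. Hammer, and U. van Kolck, Phys. Rev. Lett. **82**, 463 (1999).

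[4] P. Naidon and S. Endo, Rep. Prog. Phys. **80**, 056001 (2017).

[5] D. Odell, A. Deltuva, and L. Platter, arXiv:2105.03442.

[6] D. Odell, A. Deltuva, J. Bonilla, and L. Platter, arXiv:1903.00034.

[7] A. Nogga, R. G. E. Timmermans, and U. van Kolck, arXiv:nucl-th/0506005.

[8] Y.-H. Song, R. Lazauskas, and U. van Kolck, arXiv:1612.09090.

[9] R. L. Hall and H. R. Post, Proc. Phys. Soc. **90**, 381 (1967).

[10] B. Gao, Phys. Rev. A **58**, 1728 (1998).

[11] S. R. Beane *et al.*, arXiv:quant-ph/0010073.

[12] V. I. Kukulin and V. N. Pomerantsev, Ann. Phys. (N.Y.) **111**, 330 (1978).

[13] A. Delfino, S. K. Adhikari, L. Tomio, and T. Frederico, Phys. Rev. C **46**, 471 (1992).

[14] A. M. Shirokov and S. A. Zaytsev, arXiv:quant-ph/0312065.

[15] Y. Fujiwara *et al.*, arXiv:nucl-th/0312092.

[16] H. Matsumura, M. Orabi, Y. Suzuki, and Y. Fujiwara, arXiv:nucl-th/0605020.

[17] A. Deltuva, arXiv:2602.16674.

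[18] E. Nielsen, D. V. Fedorov, A. S. Jensen, and E. Garrido, Phys. Rep. **347**, 373 (2001).
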